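\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{constraint}{Constraint}

\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dfn}[1]{\emph{\textbf{#1}}}

\title{Unlabeled Multi-Robot Motion Planning\\ with a Tight Separation Trade-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $m$ unlabeled unit-disk robots in a polygon with holes, whose start and target positions are at least $\rho$ from one another and at least $\omega$ from the obstacles. Farhana, Filtser and Goldshtein (SoCG'26 and its full version) solve the problem in polynomial time when $\rho+2\omega\ge6$ and $\omega\ge\omega_0\approx1.354$. For $\rho=2$ they need $\omega=2$, obtain an $O(m)$-approximation of the total path length, and prove a lower bound of $1.5$ on $\omega$.

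We show that $\rho+4\omega\ge8$ and $\omega\ge\omega_0$ suffice, with the same running time and with approximation factor $O(\min\{\sqrt m,\rho/(\rho-2)\})$. In particular, $1.5$ is the exact threshold for $\rho=2$, and at $\omega=\omega_0$ the required $\rho$ drops from about $3.291$ to about $2.582$. The inequality $\rho+4\omega\ge8$ is necessary for a solution to always exist, and so is $\omega\ge\omega_0$ if a start may coincide with a target.

We also obtain monotone plans of length at most $\OPT+4m$ under weaker assumptions than before, and show that $\omega=3.5$ guarantees a solution with no separation at all between starts and targets.
\end{abstract}

\section{Introduction}
The multi-robot motion-planning (MRMP) problem asks for a collision-free motion that takes $m$ robots from given start positions to given target positions. Here the robots are unit disks, and the workspace is a polygon, possibly with holes, that has $n$ edges. Except in Section~\ref{sec:labeled}, the robots are \emph{unlabeled}: any robot may end at any target. Deciding feasibility is PSPACE-hard~\cite{ABB25}, and the known efficient algorithms assume some spacing in the input. It is measured by the \dfn{robots-separation} $\rho\ge2$, a lower bound on the distance between two start/target positions, and the \dfn{obstacles-separation} $\omega\ge1$, a lower bound on their distance from the obstacles. An obvious necessary condition is that the instance be \dfn{balanced}, meaning that every component of the free space holds as many starts as targets.

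For simple polygons, Adler, de Berg, Halperin and Solovey~\cite{ABHS15} solve every balanced instance with $\rho=4$. Banyassady et al.~\cite{BBB22} reduce the start--target distance to $3$ and give matching lower bounds. Neither algorithm bounds the length of the motion. Solovey, Yu, Zamir and Halperin~\cite{SYZH15} allow holes, and for $\rho=4$ and $\omega=\sqrt5$ they find a plan of total length at most $\OPT+4m$, where $\OPT$ is the optimal total length.

The best known trade-off is due to Farhana, Filtser and Goldshtein~\cite{FFG26}. Let
\[
\omega_0=\frac{28-6\sqrt3}{13}\approx1.354 .
\]
Their algorithm applies when $\rho+2\omega\ge6$ and $\omega\ge\omega_0$. Its approximation factor is $O(1)$ for $\rho\ge\frac83$, $O((\rho-2)^{-2})$ for $2<\rho<\frac83$, and $O(m)$ for $\rho=2$. They also construct unsolvable balanced instances with $\rho=2$ and any $\omega<1.5$. This leaves the threshold for $\rho=2$ between $1.5$ and $2$. They further ask what obstacles-separation suffices if starts may be arbitrarily close to targets.

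\paragraph{Our contribution.}
Our main result (Theorem~\ref{thm:main}) is an algorithm that solves every balanced instance with
\begin{equation}\label{eq:region}
\rho+4\omega\ge8\qquad\text{and}\qquad\omega\ge\omega_0 .
\end{equation}
Like the algorithms of~\cite{FFG26,SYZH15}, it runs in $\tilde O(m^4+m^2n^2)$ time. When no start is also a target, the plan has length $O(\kappa\cdot\OPT)$, where
\[
\kappa=\min\Bigl\{\sqrt m,\ \frac{\rho}{\rho-2}\Bigr\}\qquad(\kappa=\sqrt m\text{ for }\rho=2).
\]
Thus the admissible region grows, and the approximation factor becomes the square root of the previous one. See Table~\ref{tab:results}.

The trade-off is tight. Whenever $\rho+4\omega<8$, there is an unsolvable balanced instance with two robots and far-away targets (Lemma~\ref{lem:lb1}). Hence the least sufficient obstacles-separation is exactly $2-\rho/4$ for all $2\le\rho\le\rho_0$, where $\rho_0=8-4\omega_0\approx2.582$. If a start is allowed to coincide with a target, as it is in our algorithm, then $\omega\ge\omega_0$ is necessary too. In that setting,~\eqref{eq:region} is exactly the condition under which all balanced instances are solvable (Theorem~\ref{thm:exact}).

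We give three further results. A \dfn{monotone} plan, in which the robots move one at a time and each moves once, of length at most $\OPT+4m$ exists under a smaller robots-separation than was known (Theorem~\ref{thm:monotone}). With no assumption on start--target distances, $\omega=3.5$ suffices (Theorem~\ref{thm:nosep}), which gives a finite upper bound for the question of~\cite{FFG26}. For labeled robots with $\rho=\omega=2$, the factor $O(m)$ of~\cite{FFG26} improves to $O(\sqrt m)$ (Corollary~\ref{cor:labeled}).

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|l|l|l|l|}
\hline
$\omega$ & $\rho$ & Solution length & Notes & Reference\\ \hline\hline
$\approx1.615$ & $4$ & $\OPT+4m$ & monotone & \cite{FFG26}\\
$\approx1.354$ & $\approx3.291$ & $O(\OPT)$ & & \cite{FFG26}\\
$5/3$ & $8/3$ & $O(\OPT)$ & & \cite{FFG26}\\
$2-\delta/2$ & $2+\delta$ & $O(\OPT/\delta^2)$ & $0<\delta<2/3$ & \cite{FFG26}\\
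$2$ & $2$ & $O(m\cdot\OPT)$ & & \cite{FFG26}\\ \hline
$\approx1.615$ & $\approx3.196$ & $\OPT+4m$ & monotone & Theorem~\ref{thm:monotone}\\
$\approx1.354$ & $\approx2.582$ & $O(\OPT)$ & $\omega$ is tight & Theorem~\ref{thm:main}\\
$3/2-\delta/4$ & $2+\delta$ & $O(\OPT/\delta)$ & $0<\delta\le\rho_0-2$; $\omega$ is tight & Theorem~\ref{thm:main}\\
$3/2$ & $2$ & $O(\sqrt m\cdot\OPT)$ & $\omega$ is tight & Theorem~\ref{thm:main}\\
$7/2$ & none & no guarantee & & Theorem~\ref{thm:nosep}\\ \hline
\end{tabular}
\caption{Separation assumptions for unlabeled MRMP in polygons with holes. The length bounds are for disjoint start and target sets.}
\label{tab:results}
\end{table}

\subsection*{Technical ideas and overview of the paper}
We keep the overlap parameter $\eps$ of~\cite{FFG26}: a parked robot can step aside by $\eps$, so it blocks a path only if it is closer to it than $2-\eps$. The arguments of~\cite{FFG26,SYZH15} rest on the following property. If a position $r$ blocks a geodesic from $p$ to $q$, then $r$ is geodesically closer to $p$ than $q$ is. They derive it from the triangle inequality, which requires $\rho\ge4-2\eps$. That estimate ignores two facts. A geodesic has curvature at most $1$ and is straight near its ends, and a path that leaves it for $r$ can cut the corner. Using both, we prove the property for $\rho=4-4\eps$ and $\omega=1+\eps$ (Lemma~\ref{lem:block}).

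It follows that no edge of a geodesic minimum spanning tree of the positions is blocked, just as a Euclidean minimum spanning tree lies in the relative neighborhood graph~\cite{T80}. Paths in this tree may be long. We therefore build a separate tree for each start--target geodesic, on the positions that block it, after turning all other positions into small obstacles.

To let a robot pass, the others are pushed radially away from it, as in~\cite{FFG26}. There, the strength of the push varies with the current overlap, and each variation may move all the robots. We keep the strength constant, even between the trips of different robots. A robot at distance $x$ from the center of the push then has speed $O(1/x)$, and these speeds sum to $O(\kappa)$.

Section~\ref{sec:constraints} develops these tools and Section~\ref{sec:algorithm} assembles them. Sections~\ref{sec:monotone}--\ref{sec:labeled} contain the three further results, and Section~\ref{sec:lower} the lower bounds. We leave open whether a constant factor is achievable for $\rho=2$, whether $\omega<\omega_0$ can suffice for disjoint start and target sets, and where in $[1.5,3.5]$ the threshold without start--target separation lies.

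\subsection*{More related work}
Moving unlabeled robots along the edges of a graph on the start and target positions is a form of pebble motion~\cite{KMS84}, and is the approach of~\cite{ABHS15,BBB22}. For labeled disks, Solomon and Halperin~\cite{SH18} and Agarwal, Geft, Halperin and Taylor~\cite{AGHT23} let parked robots step aside within private revolving areas; the latter obtain a constant-factor approximation. For recent work on near-optimal plans and approximation schemes, see~\cite{AHS25,BLSX26}.

\section{Preliminaries}
Our notation follows~\cite{FFG26}. The workspace is $\W$, the obstacle space is $\Ob=\mathbb R^2\setminus\W$, and $D_r(x)$ is the open disk of radius $r$ about $x$. The \dfn{free space} $\F$ consists of the points at distance at least $1$ from $\Ob$. We are given sets $S,T\subset\F$ of $m$ starts and $m$ targets. A solution moves $m$ points continuously in $\F$ from $S$ to $T$, keeping their pairwise distances at least $2$. Its length is the sum of the lengths $|\gamma|$ of the $m$ paths $\gamma$. Running times are in the real RAM, with lengths of segments and circular arcs evaluated in constant time.

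\paragraph{Separation assumptions.}
The points of $P=S\cup T$ are called \dfn{sites}. Distinct sites are at least $\rho$ apart, and every site is at least $\omega$ from $\Ob$. A site may belong to both $S$ and $T$. If $S\cap T=\emptyset$, then $\OPT\ge2m$.

The unit disks about the sites are disjoint, and the $3$-neighborhood of a path of length $\lambda$ has area at most $6\lambda+9\pi$. Comparing areas gives the following.

\begin{observation}\label{obs:pack}
At most $(1+x)^2$ sites lie within distance $x$ of a point. At most $2\lambda+9$ sites lie within distance $2$ of a path of length $\lambda$.
\end{observation}

\paragraph{Blocking sites, hops and routes.}
Given an \dfn{overlap parameter} $0\le\eps\le1$, put
\[
d=2-\eps,\qquad \ell=\sqrt{\omega^2-1}.
\]
A site \dfn{blocks} a path if it is not an endpoint of the path and lies at distance less than $d$ from it. A \dfn{hop} is a path in $\F$ between two sites that no site blocks. A \dfn{route} is a sequence of distinct sites $p_0,\dots,p_k$, together with a hop from each to the next.

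\section{Constraints for a Tight Trade-off}\label{sec:constraints}
In Sections~\ref{sec:geodesics} and~\ref{sec:routes} we assume that $0\le\eps\le\frac12$ and that four constraints hold. The first two appear in~\cite{FFG26}. They let a robot step aside by $\eps$, and let it enter a geodesic that it blocks.
\begin{constraint}\label{c1} $\omega\ge1+\eps$. \end{constraint}
\begin{constraint}\label{c2} $\ell\ge d+1-\sqrt3$. \end{constraint}
\noindent The other two replace the requirement $\rho\ge4-2\eps$.
\begin{constraint}\label{c3} $\rho\ge\omega+d-1$. \end{constraint}
\begin{constraint}\label{c4} $\omega^2+2\rho=(1+d)^2$. \end{constraint}
\noindent Since $\rho$ and $\omega$ are only lower bounds on distances, we will be free to decrease them in order to obtain equality in Constraint~\ref{c4}.

\subsection{Geodesics and blocking sites}\label{sec:geodesics}
We will turn some sites into obstacles, as is done for filled targets in~\cite{FFG26,SYZH15}. For $Q\subseteq P$ let
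\[
\Ob_Q=\Ob\cup\bigcup_{q\in Q}D_{d-1}(q),\qquad \F_Q=\F\setminus\bigcup_{q\in Q}D_d(q).
\]
Then $\F_Q$ is the free space determined by $\Ob_Q$, and no site of $Q$ blocks a path in $\F_Q$. By Constraint~\ref{c3}, every site outside $Q$ is at least $\omega$ from $\Ob_Q$. A \dfn{geodesic} is a shortest path, and $\dist_Q$ denotes geodesic distance in $\F_Q$.

We use the standard structure of shortest paths for a disk. A geodesic in $\F_Q$ is a $C^1$ concatenation of $O(m+n)$ segments and arcs of $\partial\F_Q$, the arcs having radius $1$ or $d$. Geodesics from one site to all others can be computed in $\tilde O(m^2+n^2)$ time using a visibility graph; see~\cite{FFG26,SYZH15}.

\begin{observation}\label{obs:shape}
The direction angle of a geodesic in $\F_Q$ is a $1$-Lipschitz function of arc length. If an endpoint $p$ is a site outside $Q$, the geodesic is straight within arc length $\ell$ of $p$.
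\end{observation}
\begin{proof}
All arcs have radius at least $1$. If the first arc after $p$ begins at $y$, then the closure of $\Ob_Q$ contains a point at distance $1$ from $y$ in a direction perpendicular to $\overline{py}$. Hence $\|p-y\|^2+1\ge\omega^2$.
\end{proof}

The next lemma is the source of the improvement. Part~(i) is due to~\cite{FFG26}; what is new is that part~(ii) holds under Constraints~\ref{c1}--\ref{c4}. Both parts are proved in Appendix~\ref{apx}.

\begin{lemma}\label{lem:block}
Assume Constraints~\ref{c1}--\ref{c4}. Let $p,q,r\in P\setminus Q$ be distinct, let $\gamma$ be a geodesic in $\F_Q$ from $p$ to $q$, and suppose that $r$ blocks $\gamma$. Let $a$ be a point of $\gamma$ closest to $r$. Then
\begin{enumerate}
\item[(i)] $\overline{ar}\subset\F_Q$, and
\item[(ii)] $\dist_Q(p,r)<|\gamma|$ and $\dist_Q(q,r)<|\gamma|$.
\end{enumerate}
\end{lemma}

\subsection{Dealing with a blocked geodesic}\label{sec:routes}
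A blocked geodesic can be replaced by a route of comparable length.

\begin{theorem}\label{thm:route}
Assume Constraints~\ref{c1}--\ref{c4}, and let $\gamma$ be a geodesic in $\F$ between distinct sites $s$ and $t$. There is a route from $s$ to $t$ of length at most $27|\gamma|$, and it can be computed in $\tilde O(m^3+mn^2)$ time.
\end{theorem}
\begin{proof}
Let $B$ consist of $s$, $t$ and the sites that block $\gamma$, and let $Q=P\setminus B$. Then $\gamma\subset\F_Q$, so $\gamma$ is a geodesic in $\F_Q$. By Lemma~\ref{lem:block}(i), each site of $B$ is joined to $\gamma$ by a segment in $\F_Q$ of length less than $2$. Walking along $\gamma$ with a detour to each of them visits all of $B$. Hence a minimum spanning tree of $B$ under $\dist_Q$ has weight at most
\[
|\gamma|+4|B|\le9|\gamma|+36\le27|\gamma|,
\]
by Observation~\ref{obs:pack} and since $|\gamma|\ge2$.

Realize each tree edge $pq$ by a geodesic in $\F_Q$. No site of $Q$ blocks it. If a site $r\in B$ did, then by Lemma~\ref{lem:block}(ii) the edge $pq$ would be strictly the longest in the triangle $pqr$, and could not belong to a minimum spanning tree. So all tree edges are hops, and the tree path from $s$ to $t$ is the required route. The time is dominated by $|B|\le2m$ shortest-path computations.
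\end{proof}

\subsection{Clearing the way}\label{sec:clear}
This subsection and the next need only $0\le\eps\le1$, $2\le\rho\le4$ and Constraint~\ref{c1}. Put $\eta=1-2/\rho$ and
\[
f(x)=\begin{cases}\eps x/d, & 0\le x\le d,\\ \max\{0,\ \eps-\eta(x-d)\}, & x\ge d.\end{cases}
\]
The parked robots are controlled by a point $c\in\mathbb R^2$, the \dfn{cursor}, and a \dfn{strength} $\tau\in[0,1]$. The cursor is not a physical object and may cross obstacles. A robot parked at the site $b$ is held at
\[
\Phi_{c,\tau}(b)=b+\tau f(\|b-c\|)\,\frac{b-c}{\|b-c\|},\qquad\text{with }\Phi_{b,\tau}(b)=b .
\]
This point depends continuously on $c$ and $\tau$. The linearly decaying push, and the argument for part~(i) below, follow~\cite[Section~5]{FFG26}.

\begin{lemma}\label{lem:push}
\begin{enumerate}
\item[(i)] For all $c$ and $\tau$, the points $\Phi_{c,\tau}(b)$, $b\in P$, lie in $\F$, are within $\eps$ of their sites, and are pairwise at least $2$ apart.
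\item[(ii)] If $\|b-c\|\ge d$, then $\|\Phi_{c,1}(b)-c\|\ge2$.
\item[(iii)] If $c$ travels a distance $\lambda$, the points $\Phi_{c,1}(b)$, $b\in P$, travel a total distance $O(\kappa\lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $0\le f\le\eps\le\omega-1$, the points lie in $\F$ and within $\eps$ of their sites. In polar coordinates about $c$, the map $\Phi_{c,\tau}$ preserves angles and sends the radius $x$ to $h(x)=x+\tau f(x)$. Here $h(0)=0$, and $h$ has slope at least $1-\eta=2/\rho$. If sites $b,b'$ have radii $x,x'$ and their angles differ by $\varphi$, the squared distance between their images is
\[
(h(x)-h(x'))^2+2h(x)h(x')(1-\cos\varphi)\ \ge\ (2/\rho)^2\|b-b'\|^2\ \ge\ 4 .
\]
This proves~(i). For $\tau=1$ we have $h(d)=2$, which proves~(ii).

For~(iii), let $c$ move at unit speed. The image of a site at distance $x$ from $c$ has speed at most $\max\{|f'(x)|,f(x)/x\}$, where at a breakpoint of $f$ we take the steeper side. This bound vanishes for $x>X:=d+\eps/\eta$, where $X=\infty$ if $\eta=0$. For $x\le X$ we have $\eta x\le\eta d+\eps\le2$, so the bound is at most $\min\{1,2/x\}\le3/(1+x)$. By Observation~\ref{obs:pack}, the $j$th nearest site has $1+x\ge\sqrt j$, and at most $N=\min\{2m,(1+X)^2\}$ sites have $x\le X$. The speeds therefore sum to at most $\sum_{j\le N}3/\sqrt j\le6\sqrt N=O(\kappa)$.
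\end{proof}

\subsection{Moving robots along routes}\label{sec:schedule}
\begin{theorem}\label{thm:schedule}
Let $0\le\eps\le1$ and $2\le\rho\le4$, and assume Constraint~\ref{c1}. Suppose that routes $R_1,R_2,\dots$ match the sites of $S\setminus T$ bijectively to those of $T\setminus S$. Then there is a solution of length $O\bigl(\kappa(m+\sum_i|R_i|)\bigr)$. If every route is a single hop, the robot that starts at the first site of a route ends at its last site.
\end{theorem}
\begin{proof}
\emph{Executing one route.} Suppose that $\tau=1$. When the cursor is at an occupied site, the robot parked there is exactly at the cursor. The cursor can then \emph{carry} this robot along hops through empty sites, and park it at an empty site. Meanwhile every occupied site is at least $d$ from the cursor, so there are no collisions by Lemma~\ref{lem:push}(i) and~(ii).

Let $R$ be a route $p_0,\dots,p_k$ with $p_0$ occupied and $p_k$ empty. Let $0=i_0<\dots<i_u$ be the indices of its occupied sites, and put $i_{u+1}=k$. The cursor first moves along $R$ from $p_0$ to $p_k$. Then, for $j=u,\dots,0$, it moves back to $p_{i_j}$, carries that robot to $p_{i_{j+1}}$, and returns to $p_{i_j}$. This is the usual shifting of unlabeled pebbles. It empties $p_0$, fills $p_k$, and leaves the occupancy of every other site unchanged. The cursor travels $4|R|$ and ends at $p_0$. Consequently the routes can be executed in any order, and afterwards exactly $T$ is occupied.

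\emph{Groups.} Define a graph on $P$ by joining two sites at distance less than $3$, and joining the first site of each route to all sites at distance less than $2$ from that route. Call its components \emph{groups}. All sites of a route lie in one group. We treat the groups one at a time, applying $\Phi$ only to the current group and leaving all other robots at their sites. Those robots are at least $3-\eps\ge2$ from the parked robots of the current group, and at least $2$ from a carried robot.

Let $C$ be a group whose routes have total length $L_C$. Consider these routes, the segments between sites of $C$ at distance less than $3$, and a shortest segment from each of these routes to each site at distance less than $2$ from it. Their union is connected and contains $C$. It has length $O(|C|+L_C)$, by Observation~\ref{obs:pack} and since every route has length at least $2$. A Euclidean minimum spanning tree of $C$ is at most twice as long, and doubling it gives a tour of $C$ of length $O(|C|+L_C)$.

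\emph{Treating a group.} Put the cursor at a site of $C$ and raise $\tau$ from $0$ to $1$. Follow the tour, executing each route of $C$ on the first visit to its first site. Finally, lower $\tau$ to $0$. Changing $\tau$ costs at most $2|C|$. The cursor travels $O(|C|+L_C)$, so by Lemma~\ref{lem:push}(iii) the rest costs $O(\kappa(|C|+L_C))$. Summing over the groups completes the proof.
\end{proof}

\section{The Algorithm}\label{sec:algorithm}
Given parameters that satisfy Constraints~\ref{c1}--\ref{c4}, the algorithm is as follows.
\begin{enumerate}
\item Compute the geodesic distances in $\F$ between all sites. If the instance is not balanced, report that there is no solution.
\item Compute a minimum-length perfect matching between $S\setminus T$ and $T\setminus S$.
\item Replace the geodesic of each matched pair by a route (Theorem~\ref{thm:route}).
\item Execute the routes group by group (Theorem~\ref{thm:schedule}).
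\end{enumerate}

\begin{theorem}\label{thm:alg}
Let $0\le\eps\le\frac12$ and assume Constraints~\ref{c1}--\ref{c4}. The algorithm runs in $\tilde O(m^4+m^2n^2)$ time, and on a balanced instance it returns a solution of length $O(\kappa(\OPT+m))$.
\end{theorem}
\begin{proof}
The constraints imply $2\le\rho\le4$. In a balanced instance the matching exists, so Theorems~\ref{thm:route} and~\ref{thm:schedule} yield a solution. Any solution induces a bijection $S\to T$. Viewed as a directed graph on $P$, this bijection consists of cycles and of paths that match $S\setminus T$ to $T\setminus S$. By the triangle inequality, the matching of step~2 has length at most $\OPT$. The routes thus have total length at most $27\,\OPT$, and the length bound follows.

Steps 1--3 take $\tilde O(m^4+m^2n^2)$ time. The routes contain $O(m^2)$ hops, so the cursor's path consists of $O(m^2(m+n))$ segments and arcs. Finding the groups and writing down all the trajectories takes constant time per piece and site, for a total of $O(m^3(m+n))=O(m^4+m^2n^2)$.
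\end{proof}

\subsection{Optimizing the separation bounds}\label{sec:opt}
The constant $\omega_0$ is the solution of $\omega+\sqrt{\omega^2-1}=4-\sqrt3$. Given $\rho\ge2$ and $\omega$ satisfying~\eqref{eq:region}, replace $\rho$ by $\min\{\rho,\rho_0\}$ and then $\omega$ by $2-\rho/4$. Neither value increases, and still $\omega\ge\omega_0$. Put $\eps=1-\rho/4\le\frac12$, so that
\[
\omega=1+\eps,\qquad\rho=4-4\eps .
\]
Constraint~\ref{c1} holds with equality. Constraint~\ref{c2} becomes $\omega+\ell\ge4-\sqrt3$, that is, $\omega\ge\omega_0$. Constraint~\ref{c3} becomes $\rho\ge2$. Constraint~\ref{c4} is the identity $(1+\eps)^2+8-8\eps=(3-\eps)^2$. We have proved our main result.

\begin{theorem}\label{thm:main}
Let $\rho\ge2$ and $\omega\ge\max\{2-\rho/4,\ \omega_0\}$. Given $m$ unlabeled unit disks in a polygonal workspace with $n$ edges, with robots-separation $\rho$ and obstacles-separation $\omega$, a solution exists if and only if the instance is balanced. In that case a solution of length $O(\kappa(\OPT+m))$ can be computed in $\tilde O(m^4+m^2n^2)$ time, where $\kappa=\min\{\sqrt m,\rho/(\rho-2)\}$. If $S\cap T=\emptyset$, its length is $O(\kappa\cdot\OPT)$. The implied constants are absolute.
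\end{theorem}

\section{Monotone and Weakly-Monotone Motion Plans}\label{sec:monotone}
The algorithm above may carry a robot several times. In the main theorem of~\cite{FFG26}, the plan is \dfn{weakly-monotone}: each robot makes one trip, and otherwise stays inside a disk of radius $1+\eps$ about its site that is free of obstacles and of the unit disks about the other sites. We recover this property by using Lemma~\ref{lem:block} in the standalone-target scheme of~\cite{FFG26,SYZH15}. In this section the instance is balanced and $S\cap T=\emptyset$.

\begin{lemma}\label{lem:order}
Let $0\le\eps\le\frac12$ and assume Constraints~\ref{c1}--\ref{c4}. In $\tilde O(m^4+m^2n^2)$ time one can find paths $\pi_1,\dots,\pi_m$ in $\F$ that match $S$ to $T$ and have total length at most $\OPT+4m$, such that no path is blocked by the target of an earlier path or by the start of a later one.
\end{lemma}
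\begin{proof}
Let $Q$ be the set of targets already filled. Take a minimum-length matching of the remaining starts and targets under $\dist_Q$, with geodesics $\gamma_i$ from $s_i$ to $t_i$ and total length $M$. Initially $M$ is finite and at most $\OPT$. It suffices to choose the next path $\pi$ so that the next value of $M$ is at most $M-|\pi|+4$.

Some remaining target blocks none of the $\gamma_i$. Otherwise each $t_i$ blocks some $\gamma_{j(i)}$. Along a cycle of the map $j$ we could then rematch $s_{j(i)}$ to $t_i$, which decreases $M$ by Lemma~\ref{lem:block}(ii). Say that $t_1$ blocks none of the geodesics.

Let $B$ consist of $s_1$ and the remaining starts that block $\gamma_1$. Let $Q'$ consist of $Q$ and the remaining starts outside $B$. Then $\gamma_1$ is a geodesic in $\F_{Q'}$. Choose $s_k\in B$ minimizing $\dist_{Q'}(s_k,t_1)$, and let $\pi$ be a corresponding geodesic. No site of $Q'$ blocks $\pi$, and by Lemma~\ref{lem:block}(ii) no site of $B$ does.

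The paths $\gamma_i$ with $i\ne1$ lie in $\F_{Q\cup\{t_1\}}$, so we are done if $k=1$. Otherwise, let $\sigma$ be a geodesic in $\F_{Q'}$ from $s_1$ to $s_k$. Since $s_k$ blocks $\gamma_1$, Lemma~\ref{lem:block} gives
\[
|\sigma|+|\pi|\le|\gamma_1|+4\qquad\text{and}\qquad|\sigma|<|\gamma_1| .
\]
If $t_1$ blocked $\sigma$, the same lemma would give $|\gamma_1|<|\sigma|$. So $\sigma$ followed by $\gamma_k$ joins $s_1$ to $t_k$ in $\F_{Q\cup\{t_1\}}$. With the paths $\gamma_i$, $i\ne1,k$, it forms a matching of length at most $M-|\pi|+4$.

Each of the $m$ rounds takes $\tilde O(m^3+mn^2)$ time.
\end{proof}

\begin{theorem}\label{thm:monotone}
For a balanced instance with $S\cap T=\emptyset$, the following can be computed in $\tilde O(m^4+m^2n^2)$ time.
\begin{enumerate}
\item[(i)] A monotone plan of length at most $\OPT+4m$, if $\omega\ge\sqrt{13-6\sqrt3}$, $\rho\ge2\sqrt2$ and $\omega^2+2\rho\ge9$.
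\item[(ii)] A weakly-monotone plan of length $O(\OPT)$, if~\eqref{eq:region} holds and $\rho\ge\frac{12}5$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Decrease $\omega$ to $\min\{\omega,2\sqrt2-1\}$ and then $\rho$ to $(9-\omega^2)/2$. Now $\ell\ge3-\sqrt3$ and $\rho\ge2\sqrt2\ge\omega+1$, so all four constraints hold for $\eps=0$. As $d=2$, the paths of Lemma~\ref{lem:order} can be traversed in order while the other robots stand still.

(ii) Choose the parameters as in Section~\ref{sec:opt}; then $\rho\ge2+\eps$. Traverse the paths of Lemma~\ref{lem:order} in order, using the clearance paths of~\cite{FFG26}: while an occupied site is closer than $2$ to the moving robot $c$, its robot is pushed radially to distance exactly $2$ from $c$. It is displaced by at most $\eps$, so it meets no obstacle and no undisplaced robot. Two sites in $D_2(c)$ subtend an angle of at least $\pi/3$ at $c$, so two displaced robots do not collide either. At most nine robots are displaced at a time, and since $d\ge1$ none moves faster than $c$. The length is thus at most $10(\OPT+4m)=O(\OPT)$.
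\end{proof}

At $\omega=\sqrt{13-6\sqrt3}\approx1.615$, part~(i) needs $\rho=3\sqrt3-2\approx3.196$ in place of the $4$ required in~\cite{FFG26}. Lemma~\ref{lem:lb1} shows that the condition $\omega^2+2\rho\ge9$ cannot be weakened.

\section{Removing the Start--Target Separation}\label{sec:nosep}
In this section we assume only that the starts are pairwise at least $2$ apart, and likewise the targets, as any solution requires. We convert starts into targets with a sweep, translating the robots so that the two kinds of positions stay apart. The sweep begins at a point chosen as in the cycle lemma~\cite{DM47}, so that there is always a place for every robot.

\begin{theorem}\label{thm:nosep}
Every balanced instance with $\omega\ge\frac72$ has a solution, regardless of the distances between starts and targets, and one can be computed in polynomial time.
\end{theorem}
\begin{proof}
Call a point \emph{roomy} if it is at least $\frac32$ from $\Ob$. A point within distance $2$ of a site is roomy and lies in the same component of $\F$ as the site. If two roomy points are less than $2$ apart, the segment between them is at least $\sqrt{9/4-1}>1$ from $\Ob$. Hence roomy points in different components are at least $2$ apart. We may therefore treat the components one at a time, with the other robots waiting at their starts or targets.

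Consider a component with $k$ starts and $k$ targets. List these $2k$ entries by nondecreasing $x$-coordinate, a point of $S\cap T$ being listed twice. Let $w(i)$ be the number of targets minus the number of starts among the first $i$ entries, and let $j$ minimize $w$. Call the first $j$ entries \emph{left} and the others \emph{right}. Phase~1 processes the right entries in order, and phase~2 processes the left entries in order. The \emph{active} entries are the unprocessed starts and the processed targets. Since $w(2k)=0$, their number just after entry $i$ is processed is $k+w(i)-w(j)\ge k$, in either phase.

Each active entry has a \emph{slot}, obtained by a horizontal shift:
\begin{center}
\begin{tabular}{l|ccc}
 & shift $-2$ & shift $0$ & shift $+2$\\ \hline
phase 1 & left starts & active right targets & active right starts\\
phase 2 & active left targets & active left starts & right targets
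\end{tabular}
\end{center}
In each phase the three classes occur in the list in the order shown, and each class consists only of starts or only of targets. So the slots are roomy and pairwise at least $2$ apart. We keep the $k$ robots on distinct slots.

To begin, translate the robots on left starts by $-2$ and those on right starts by $+2$. No distance between them decreases. Processing a target creates an empty slot. Processing a start deletes a slot, so just before this there are at least $k+1$ slots, one of them empty. If the slot to be deleted is occupied, apply Theorem~\ref{thm:main}, with $\rho=2$ and $\omega=\frac32$, to pass to the configuration of all $m$ robots in which it is replaced by an empty slot.

Between the phases, the active entries are the left starts and the right targets. Translating all $k$ robots by $+2$ puts them on their phase~2 slots. At the end there are exactly $k$ slots, namely the left targets shifted by $-2$ and the right targets shifted by $+2$. Undoing these shifts is collision-free, being the reverse of a motion that decreases no distance. In total, Theorem~\ref{thm:main} is applied at most $m$ times.
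\end{proof}

\section{Labeled MRMP}\label{sec:labeled}
In the labeled problem, the robot at $s_i$ must reach $t_i$. Farhana et al.~\cite{FFG26} show that $\rho=\omega=2$ suffices, with factor $O(m)$, and that $\omega$ cannot be lowered. Combining their paths with Theorem~\ref{thm:schedule} improves the factor.

\begin{corollary}\label{cor:labeled}
Let $\rho=\omega=2$ and $S\cap T=\emptyset$, and suppose that each $s_i$ lies in the same component of $\F$ as $t_i$. Then a labeled solution of length $O(\sqrt m\cdot\OPT)$ can be computed in polynomial time.
\end{corollary}
\begin{proof}
Take $\eps=1$, so that $d=1$. The closed unit disks about the sites lie in $\F$ and have disjoint interiors. A geodesic from $s_i$ to $t_i$ that enters the disk of another site crosses it along a chord. As in~\cite{FFG26}, replace each such chord by the shorter arc. The result is a hop at most $\pi/2$ times as long as the geodesic. Apply Theorem~\ref{thm:schedule} to these hops, and use $\OPT\ge2m$.
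\end{proof}

\section{Lower Bounds}\label{sec:lower}
Both constructions below force two robots onto a common ray from an obstacle vertex, on which there is no room for both. The first interpolates between the examples of~\cite{BBB22} for $\omega=1$ and of~\cite{FFG26} for $\rho=2$.

\begin{lemma}\label{lem:lb1}
Let $\rho\ge2$ and $\omega\ge1$. There is an instance with these separations, with two robots in a simple polygon, all four sites in one component of $\F$, and the targets arbitrarily far from the starts, that has
\begin{enumerate}
\item[(i)] no solution, if $\rho+4\omega<8$;
\item[(ii)] no monotone solution, if $\omega^2+2\rho<9$.
\end{enumerate}
\end{lemma}
\begin{proof}
Either hypothesis implies $\rho<4$. Let $o$ be the origin, and put
\[
v^\pm=(\pm1,0),\qquad s^\pm=(\pm\rho/2,\,h),\qquad h=\sqrt{\omega^2-(\rho/2-1)^2}>\omega-1 .
\]
The starts are $s^\pm$. We have $\|s^\pm-v^\pm\|=\omega$ and $\|s^\pm-v^\mp\|=\Delta:=\sqrt{\omega^2+2\rho}$. Put $\Lambda=4$ in case~(i), and $\Lambda=\Delta+3$ in case~(ii). In both cases $\Lambda\ge4$ and $\Delta+\omega<\Lambda$.

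\emph{The workspace.} Let $\sigma^+$ go straight from $s^+$ towards $v^+$ until it is at distance $1$ from $v^+$, and then counterclockwise around $v^+$ to $o$. Let $\sigma^-$ be its mirror image. Consider the closed disks of radius $\omega$ about $s^\pm$, the closed unit disks centered on $\sigma^\pm$, and the segment $[-2,2]\times\{-1\}$. Their union is a compact subset of
\[
D_\Lambda(v^-)\cap D_\Lambda(v^+)\cap\{y\ge-1\},
\]
so some convex polygon $K$ inside this set contains the union. Cut from $K$ the two triangles with vertices $v^\pm$, $(\pm1,-1)$ and $(\pm(1+\xi),-1)$, where $\xi=\min\{h,\frac12\}$. By the choice of $\xi$, they miss the interiors of all the disks above. Below $[-1,1]\times\{-1\}$, attach a long vertical corridor of width $2$ leading to a large room that contains the targets. The separations hold, and $\sigma^\pm$ and the axis of the corridor connect all the sites in $\F$.

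\emph{The collision.} A free position with $-1<y<0$ has $x=0$, so a robot can leave the half-plane $y\ge0$ only through $o$. A robot centered in this half-plane lies inside $K$, so its distances from $v^-$ and $v^+$ are in $[1,\Lambda-1)$.

Consider a solution up to the first time a robot reaches $o$. By symmetry, let it be the robot from $s^-$. During this period the polar angles of both robots about $v^-$ vary continuously in $[0,\pi]$. The angle of the robot from $s^-$ is initially the larger, and finally it is $0$. So at some moment both robots lie on one ray from $v^-$.

In case~(i), both are then at distances in $[1,3)$ from $v^-$, so they collide. In case~(ii), if the plan is monotone, the other robot is still at $s^+$. Its distance from $v^-$ is $\Delta<3$, while that of the moving robot is in $[1,\Delta+2)$. Again they collide.
\end{proof}

The second construction uses the narrow gap with which~\cite{FFG26} rule out weakly-monotone plans for $\omega<\omega_0$. We close off the region behind the gap, similarly to the start--target lower bound of~\cite{BBB22}, and this rules out all plans.

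\begin{lemma}\label{lem:lb2}
For every $1\le\omega<\omega_0$ and every $\rho$, there is a balanced instance with these separations, of the form $S=\{s,r\}$ and $T=\{t,r\}$, that has no solution.
\end{lemma}
\begin{proof}
We have $\sqrt3+\sqrt{\omega^2-1}+\omega<4$. Choose $u<1$ so close to $1$ that, with $y_0=\sqrt{4-u^2}$ and $r=(0,\,y_0+\sqrt{\omega^2-u^2})$, we have $\|r\|+\omega<4$. Let $K\subset D_4(o)$ be a convex polygon containing $D_3(o)\cup D_\omega(r)$, where $o$ is the origin. For large $H$, obtain $\W$ from $K\cup([-H,H]\times[-H,-1])$ by removing three thin wedges. One surrounds the downward ray from $o$. The other two surround the horizontal rays from $(\pm u,y_0)$ that point away from the $y$-axis. If the wedges are thin enough, all three miss $D_\omega(r)$ and the last two miss $D_2(o)$.

Put $s=(-H/2,-H/2)$ and $t=(H/2,-H/2)$. They are connected in $\F$: go up the line $x=-\sqrt2$ to $(-\sqrt2,0)$, follow the tangent to the top quarter of the unit circle about $o$, follow this quarter, and descend symmetrically. On the quarter circle the robot stays in $D_2(o)$, and elsewhere it stays below height $1+1/\sqrt2<y_0$. So the instance is balanced.

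Since $u<1$, the line $y=y_0$ contains no free position. Thus the robot from $r$ stays above it, and the other robot must travel from $s$ to $t$. Measure polar angles about $o$ in $(-\pi/2,3\pi/2)$. The first robot's angle stays in $(0,\pi)$, and the second's goes from $5\pi/4$ to $-\pi/4$. At some moment the angles agree. Both robots then lie inside $K$, at distances in $[1,3)$ from $o$, so they collide.
\end{proof}

Together with Theorem~\ref{thm:main}, the two lemmas give the following.

\begin{theorem}\label{thm:exact}
Let $\rho\ge2$ and $\omega\ge1$. Every balanced instance with robots-separation $\rho$ and obstacles-separation $\omega$ is solvable if and only if $\omega\ge\max\{2-\rho/4,\ \omega_0\}$. For $\rho\le\rho_0$, the same holds for instances with $S\cap T=\emptyset$.
\end{theorem}

\appendix
\section{Geodesics and blocking sites: proof of Lemma~\ref{lem:block}}\label{apx}
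We assume $0\le\eps\le\frac12$ and Constraints~\ref{c1}--\ref{c4}. Thus $\frac32\le d\le2\le\rho$. Constraints~\ref{c1} and~\ref{c2} give $\sqrt{\ell^2+1}+\ell\ge4-\sqrt3$, and hence $\ell>0.9$. Define
\[
g(s)=1-\cos s+\ell\sin s .
\]
This function increases on $[0,\pi/3]$, and $g(s)\ge g(\pi/3)$ for $s\in[\pi/3,2\pi/3]$.

\paragraph{Two comparison estimates.}
In the next two claims, $\gamma$ is a unit-speed curve with $\gamma(0)=(0,0)$ and $\gamma'=(-\sin\psi,\cos\psi)$, where $\psi$ is $1$-Lipschitz and $\psi(0)=0$. Note that
\begin{equation}\label{eq:inner}
\langle\gamma(s),\gamma'(s)\rangle=\int_0^s\cos(\psi(s)-\psi(u))\,du .
\end{equation}
The first claim is a case of Schur's comparison theorem.

\begin{claim}\label{clm:lower}
If $\gamma$ is straight on $[0,\ell]$ and $0\le s\le\pi$, then $\|\gamma(\ell+s)\|^2\ge\ell^2+2g(s)$.
\end{claim}
\begin{proof}
Equality holds at $s=0$. By~\eqref{eq:inner}, the derivative of $\frac12\|\gamma(\ell+s)\|^2$ is at least $\ell\cos s+\int_0^s\cos u\,du=g'(s)$.
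\end{proof}

\begin{claim}\label{clm:upper}
Let $r^*=(d,0)$, $0\le s\le\pi/3$ and $\lambda\ge0$. If $\gamma$ is straight on $[s,s+\lambda]$, then
\[
\|\gamma(s+\lambda)-r^*\|^2\le d^2+\lambda^2+2(1+d)(1-\cos s+\lambda\sin s).
\]
\end{claim}
\begin{proof}
Put $\varphi=\psi(s)\in[-s,s]$. By~\eqref{eq:inner},
\[
A(s):=\langle\gamma(s)-r^*,\gamma'(s)\rangle=d\sin\varphi+\int_0^s\cos(\varphi-\psi(u))\,du .
\]
The function $G(x)=(1+d)\sin x+s-x$ increases on $[0,s]$, because $(1+d)\cos x\ge1$ there. If $\varphi<0$, then $A(s)\le s=G(0)$. If $\varphi\ge0$, then for $0\le u\le\varphi$ we have $0\le\varphi-u\le\varphi-\psi(u)\le\pi$. The integral is therefore at most $\sin\varphi+(s-\varphi)$, and $A(s)\le G(\varphi)$. In both cases $A(s)\le G(s)=(1+d)\sin s$.

This holds throughout $[0,\pi/3]$, and integrating gives $\|\gamma(s)-r^*\|^2\le d^2+2(1+d)(1-\cos s)$. The straight part adds $2\lambda A(s)+\lambda^2$.
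\end{proof}

\paragraph{The extremal configuration.}
The next claim shows that the two estimates fit together exactly. Its proof uses the symmetric configuration of Lemma~\ref{lem:lb1}.

\begin{claim}\label{clm:angles}
There are $\alpha,\mu\ge0$ with $\alpha<\ell$ and $\theta:=\alpha+\mu\le\pi/3$ such that
\begin{align}
2g(\theta)&=\rho,\label{eq:a}\\
d^2+2(1+d)(1-\cos\alpha)&=\ell^2+\rho,\label{eq:b}\\
d^2+\ell^2+2(1+d)g(\mu)&=\rho^2.\label{eq:c}
\end{align}
Moreover, $\ell+\mu<\rho$.
\end{claim}
\begin{proof}
By Constraints~\ref{c4} and~\ref{c2},
\[
2\rho=(1+d)^2-1-\ell^2\le(\ell+\sqrt3)^2-1-\ell^2=4g(\pi/3).
\]
So some $\theta\in(0,\pi/3]$ satisfies~\eqref{eq:a}. Identify the plane with $\mathbb C$, and let $E(s)=-1+e^{is}(1+i\ell)$. Then $\operatorname{Re}E(s)=-g(s)$ and $|E(s)+1|=\omega$, and for real $x$,
\begin{equation}\label{eq:E}
|E(s)-x|^2=x^2+\ell^2+2(1+x)g(s).
\end{equation}
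Thus $z=E(\theta)$ equals $-\rho/2+ih$ for some $h>0$. Its mirror image $z'=\rho/2+ih$ satisfies $|z'+1|^2=\omega^2+2\rho=(1+d)^2$. Hence $z'=-1+(1+d)e^{i\alpha}$, where $\cos\alpha=(1+\rho/2)/(1+d)\ge\frac23$ and $0<\alpha<0.85<\ell$.

By~\eqref{eq:E} with $x=0$, the equality $|z'|=|z|$ is~\eqref{eq:b}. Put $\mu=\theta-\alpha$. Rotation by $-\alpha$ about $-1$ takes $z$ to $E(\mu)$ and $z'$ to $d$. As $|z-z'|=\rho$, equation~\eqref{eq:E} gives~\eqref{eq:c}.

By Constraint~\ref{c3},
\[
\rho^2\ge(\omega+d-1)^2=d^2+\ell^2+2(\omega-1)(d-1)\ge d^2+\ell^2,
\]
so $g(\mu)\ge0$. For $0<s\le\pi/3$ we have $g(-s)=(\tan\frac s2-\ell)\sin s<0$. Since $\mu>-\pi/3$, it follows that $\mu\ge0$. Finally, $g(\mu)\ge\ell\mu/2$ and $d>\mu$, so~\eqref{eq:c} gives $\rho^2>(\ell+\mu)^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Let $\delta=\|a-r\|<d$. As $d\le\rho$, the point $a$ is interior to $\gamma$, and so $r-a$ is perpendicular to $\gamma$ at $a$. Choose coordinates in which $a=(0,0)$, $r=(\delta,0)$, and the tangent at $a$ is vertical. The point $a$ splits $\gamma$ into two \emph{halves}, which we parametrize from $a$. By Observation~\ref{obs:shape}, Claim~\ref{clm:upper} applies to each half, after a reflection in the $x$-axis if necessary.

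Since $r$ lies on the segment from $a$ to $r^*=(d,0)$ and differs from $r^*$, convexity gives, for every point $z$ and every $R$,
\begin{equation}\label{eq:convex}
\|z-a\|<R\ \text{ and }\ \|z-r^*\|\le R\quad\Longrightarrow\quad\|z-r\|<R .
\end{equation}

\emph{Step 1: each half is longer than $\ell+\mu$.} Suppose that the half ending at $q$ has length $w\le\ell+\mu$. Its last part, of length $\lambda=\min\{w,\ell\}$, is straight, and $s=w-\lambda\le\mu$. Claim~\ref{clm:upper} and~\eqref{eq:c} give $\|q-r^*\|\le\rho$. Also $\|q-a\|\le\ell+\mu<\rho$. By~\eqref{eq:convex} we get $\|q-r\|<\rho$, contradicting the robots-separation. The other half is symmetric.

\emph{Step 2: proof of (i).} Suppose that a point $b=(X,Y)\in\Ob_Q$ is at distance less than $1$ from $\overline{ar}$. By symmetry, let $Y\ge0$. Since $\|b-a\|\ge1$ and $\|b-r\|\ge\omega$, we have $0<X<\delta$ and $Y<1$. Then $(\delta-X)^2\ge\omega^2-Y^2>\ell^2$, so Constraint~\ref{c2} gives
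\[
0<X<d-\ell\le\sqrt3-1,\qquad 1>Y\ge\sqrt{1-X^2}>0.68 .
\]
Let $(x_1,y_1)$ be the point at arc length $\pi/6$ on the half that leaves $a$ upwards; it exists by Step~1. From $|\psi(u)|\le u$ we get $|x_1|\le1-\sqrt3/2$ and $\frac12\le y_1\le\pi/6$. Hence $|X-x_1|<\sqrt3/2$ and $|Y-y_1|<\frac12$. So $b$ is at distance less than $1$ from $\gamma$, contradicting $\gamma\subset\F_Q$.

\emph{Step 3: proof of (ii).} Let $z$ be the point at arc length $\alpha$ from $a$ on the half ending at $p$; it exists by Step~1. Claim~\ref{clm:upper} with $\lambda=0$ and~\eqref{eq:b} give $\|z-r^*\|^2\le\ell^2+\rho$. Also $\|z-a\|\le\alpha<\ell$. By~\eqref{eq:convex},
\begin{equation}\label{eq:near}
\|z-r\|^2<\ell^2+\rho .
\end{equation}
We claim that $\dist_Q(z,r)<\ell+\theta$. Otherwise, write $\dist_Q(z,r)=\ell+s$ with $s\ge\theta$. By~(i), $\dist_Q(z,r)\le\alpha+\delta$, and so
\[
s<\alpha+d-\ell\le\pi/3+\sqrt3-1<2\pi/3 .
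\]
Thus $g(s)\ge g(\theta)$. By Observation~\ref{obs:shape}, Claim~\ref{clm:lower} applies, after a rigid motion, to a geodesic from $r$ to $z$. With~\eqref{eq:a} it gives $\|z-r\|^2\ge\ell^2+\rho$, contradicting~\eqref{eq:near}.

By Step~1, the part of $\gamma$ from $z$ to $q$ is longer than $\alpha+\ell+\mu=\ell+\theta$. Replacing it by a geodesic from $z$ to $r$ shows that $\dist_Q(p,r)<|\gamma|$. Exchanging $p$ and $q$ gives $\dist_Q(q,r)<|\gamma|$.
\end{proof}

\end{document}
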